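\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The orbit closure of the $(3,4,13)$ triangle]{The orbit closure of the $(3,4,13)$ triangle, obtained from Jacobi's sextic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rational billiards, translation surfaces, orbit closures, real multiplication, icosahedral group}

\begin{abstract}
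The triangle with angles $3\pi/20$, $4\pi/20$, $13\pi/20$ unfolds to a translation surface of genus $8$. Experiments of Delecroix and R\"uth predict that its $\GL$-orbit closure has dimension four. We prove this, and we show that the orbit closure has rank two and is defined over $\Q(\sqrt5)$. The triangle is obtained as a limit of icosahedral covers of $\Pu$, along which the degree of the cover drops while the curve stays smooth. We then classify these covers. It follows that the orbit closure is the invariant subvariety that Lam attached to the reflection group $H_3$.
\end{abstract}
\maketitle

\section{Introduction}

A polygon whose angles are rational multiples of $\pi$ unfolds to a compact Riemann surface $X$ with a holomorphic $1$-form $\omega$. Much of the billiard dynamics is governed by the closure of the $\GL$-orbit of $(X,\omega)$, which is an algebraic variety by \cite{EMM,Fi}. For infinitely many triangles it is as large as possible \cite{MW}, and for some others the orbit is closed \cite{Ve}. Primitive examples in between are scarce. Six of them, related to dihedral groups and to quadrilaterals, were found in \cite{MMW,EMMW}.

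In a computer search, Delecroix and R\"uth \cite{DR} met a triangle that these constructions do not explain. Its angles are $3\pi/20$, $4\pi/20$ and $13\pi/20$, and its unfolding $(X_0,\omega_0)$ lies in the stratum $\calH(12,2)$ of genus $8$. Their computations indicate an orbit closure of dimension $4$. Recently Lam \cite[Theorem 1.2.3]{La} constructed a four-dimensional invariant subvariety $\widetilde{\mathcal N}_{H3}$ of $\calH(12,2)$ from covers of $\Pu$ whose group is the reflection group $H_3$. He expects it to be the variety seen in the experiments, and he leaves this open \cite[Remark 1.2.4]{La}.

Our purpose is to prove both predictions. For $(a,b,p,r)\in\C^4$ with $p\neq0$, put $\nu=1-r^2x$ and
\begin{equation}\label{family}
\left\{\begin{array}{l}
A=ax+b,\qquad P=p\nu^2+rx^2,\\[2pt]
H=p^2r\nu^4+px\nu^2(1+3r^2x)+rx^3(3r^2x-1)+x^4/p,\\[2pt]
N=y^3-2xy+P,\qquad \Gamma=y^5-5xy^3+5x^2y-H,\\[2pt]
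F=5N^2-4(y+A)\Gamma .
\end{array}\right.
\end{equation}

\begin{theo}\label{main}
The $\GL$-orbit closure $\calM$ of the unfolding of the $(3,4,13)$ triangle has dimension $4$, rank $2$ and no rel. Its field of definition is $\Q(\sqrt5)$. It is the closure in $\calH(12,2)$ of the set of surfaces
$$X:\quad F(x,y)=0,\quad w^2=y+A,\qquad\qquad \omega=\frac{N\,dx}{w\,\partial_yF},$$
where $(a,b,p,r)$ is general and $X$ denotes the smooth projective model.
\end{theo}

The proof rests on an explicit degeneration of these curves and uses no computer calculation.

We then show that $\calM$ is the only four-dimensional invariant subvariety of $\calH(12,2)$ made of icosahedral covers. In particular $\calM=\widetilde{\mathcal N}_{H3}$ (Theorem \ref{unique}).

The idea of using $H_3$ is Lam's. So is the appearance of six-nodal plane sextics together with a Chebyshev quintic \cite[\S1.8]{La}, and the shape of (\ref{family}) follows that description. We prove every property of (\ref{family}) that we use, so that Theorem \ref{main} does not depend on \cite{La}. What is new is the passage to the triangle and the uniqueness statement.

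For translation surfaces and their orbit closures the reader may consult \cite{Wr}. For the invariant theory of the icosahedron, see \cite{Kl}.

\subsection{Invariant subvarieties}
If $\Sigma$ is the zero set of $\omega$, the class $[\omega]\in H^1(X,\Sigma;\C)$ provides local coordinates on the stratum, called period coordinates. An \emph{invariant subvariety} is an irreducible closed subvariety of a stratum which is stable under $\GL$. In period coordinates it is locally a finite union of linear subspaces $T$ defined over $\R$. The smallest field over which they are defined is its \emph{field of definition}. Its \emph{rank} is half the dimension of the image of $T$ in $H^1(X,\C)$. It has \emph{no rel} if $T$ injects into $H^1(X,\C)$.

By the Schwarz--Christoffel formula, $X_0$ is the cyclic cover of degree $20$ of the $u$-line on which
\begin{equation}\label{SC}
\omega_0=u^{-17/20}(1-u)^{-16/20}\,du
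\end{equation}
is single valued. We ignore constant factors in $\omega_0$, since $\C^*\subset\GL$.

\subsection{The icosahedral group, Jacobi's sextic}\label{ico}
Let $\varepsilon=e^{2i\pi/5}$. On $V=\C^3$ consider the linear forms
$$\ell_\infty=\sqrt5\,v_0,\qquad \ell_j=v_0+\varepsilon^jv_1+\varepsilon^{-j}v_2\quad(0\le j\le4).$$
The twelve forms $\pm\ell_j$ are the vertices of a regular icosahedron, in which $\ell_0,\dots,\ell_4$ are the neighbours of $\ell_\infty$. Its symmetry group $W$ is the reflection group $H_3$, of order $120$. Let $D$ be the stabilizer of $\ell_\infty$. The fifteen mirrors of $W$ are the planes $\ell_i=\pm\ell_j$. They meet along \emph{axes}, and an axis of order $m\in\{2,3,5\}$ lies on $m$ mirrors.

The invariant ring of $W$ is $\C[A,B,C]$, where $A=v_0^2+v_1v_2$ and
\begin{equation}\label{Jacobi}
J(y):=\prod_j\,(y+A-\ell_j^2)=y^6-4Ay^5+10By^3-Cy+5B^2-AC .
\end{equation}
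This is Jacobi's sextic \cite{Kl}. We write $\Delta(A,B,C)$ for the square of the product of the equations of the mirrors.

On the mirror $v_1=v_2$, put $s=2v_0v_1-v_1^2$. Then
$$J=(y^2+sy-s^2)^2\,\bigl(y^2-(4A+2s)y+8As+5s^2\bigr),$$
so that $B=s^2(2A+s)$ and $C=4s^4(5A+3s)$. Hence $s$ is a multiple root of
$$Q(s)=8s^5+20As^4-20Bs^2+C,\qquad\text{where}\qquad Q'(s)=40s\,(s^3+2As^2-B).$$
The tangent plane to $\{\Delta=0\}$ at a general point is therefore
\begin{equation}\label{tangent}
dC-20s^2\,dB+20s^4\,dA=0 .
\end{equation}
In this mirror, $s=0$ is the union of the axes of order $5$. The locus $3s+4A=0$, where $J$ has two triple roots, is the union of the axes of order $3$. Everywhere else $s$ is a simple root of $Q'$.

\subsection{Real multiplication}
Now let $A,B,C,\sigma$ be polynomials in a variable $t$. Define $P$, $H$, $N$, $\Gamma$ by
\begin{equation}\label{dict}
\begin{array}{ll}
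B=P+2\sigma A,\qquad& C=20\sigma P+20\sigma^2A-4H,\\[2pt]
N=y^3-2\sigma y+P,\qquad&\Gamma=y^5-5\sigma y^3+5\sigma^2y-H .
\end{array}
\end{equation}
Let $\xi=\partial_B+20\sigma\,\partial_C$. Expanding, one finds
\begin{equation}\label{JN}
J=5N^2-4(y+A)\Gamma,\qquad \xi(J)=10N .
\end{equation}
Thus the polynomial $F$ of (\ref{family}) is a Jacobi sextic, with $t=\sigma=x$.

Assume that $J$ is irreducible over $\C(t)$. Let $Y$ be the smooth projective model of $\{J=0\}$, and assume that the double cover $X\to Y$ given by $w^2=y+A$ is connected. The sign $-$ will denote the anti-invariant part for this cover.

Let $Z\to\Pu$ be the smooth projective model of the pull-back of $V\to V/W$ by $t\mapsto(A,B,C)$. It is a $W$-cover, and $w=\ell_\infty$ identifies $Z/D$ with $X$. Outside the mirrors $(A,B,C)$ are local coordinates on $V$. So $\Omega=\xi\,dt$ is a $W$-equivariant meromorphic $1$-form on $Z$ with values in $V$. Applying $\xi$ to the identity $J(w^2-A)=0$ gives
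\begin{equation}\label{omega}
\omega:=\frac{N\,dt}{w\,\partial_yJ}=-\frac15\,\ell_\infty(\Omega).
\end{equation}

\begin{lemm}\label{RM}
There is an endomorphism $\T$ of $H^1(X,\Q)^-$ with $\T^2=5$. If $\omega$ is holomorphic, then $\T[\omega]=\sqrt5\,[\omega]$.
\end{lemm}

\begin{proof}
Choose $g_j\in W$ with $\ell_\infty\circ g_j=\ell_j$, and let $\T=\sum_{j=0}^4g_j^*$ act on $H^1(X,\Q)=H^1(Z,\Q)^D$. This space is $\mathrm{Hom}_W(\Q^{12},H^1(Z,\Q))$, where $\Q^{12}$ is the permutation module on the vertices, and $\T$ is induced by the adjacency operator of the icosahedron. The involution of $X$ is induced by the antipodal map.

We have $\ell_0+\dots+\ell_4=\sqrt5\,\ell_\infty$. So $V$ gives a three-dimensional space of odd functions on the vertices with eigenvalue $\sqrt5$. Its Galois conjugate has eigenvalue $-\sqrt5$, and together they span all odd functions. Hence $\T^2=5$ on $H^1(X,\Q)^-$. The same relation among the $\ell_j$, with (\ref{omega}), gives $\T\omega=\sqrt5\,\omega$.
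\end{proof}

\subsection{Strategy}\label{strategy}
We use the following results.

\begin{theo}[Eskin--Mirzakhani--Mohammadi, Filip, Avila--Eskin--M\"oller]\label{thEMM}
Every $\GL$-orbit closure is an invariant subvariety. The image of its tangent space in absolute cohomology has even dimension.
\end{theo}

\begin{theo}[Smillie, Veech]\label{thV}
If the $\GL$-orbit of a translation surface is closed, then any two parallel maximal cylinders on it have commensurable moduli.
\end{theo}

See \cite{EMM,Fi,AEM} for the first statement and \cite{SW,Ve} for the second. They lead to a criterion whose first half is the dimension count of \cite{MMW}.

\begin{prop}\label{crit}
Let $\calM$ be an irreducible closed subvariety of dimension $4$ of a stratum. Suppose that, for general $(X,\omega)\in\calM$, the class $[\omega]$ lies in a four-dimensional subspace $T\subset H^1(X,\Sigma;\C)$ which is defined over $\Q(\sqrt5)$ but not over $\Q$, and which injects into $H^1(X,\C)$.
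\begin{enumerate}
\item $\calM$ is an invariant subvariety of rank $2$, with no rel and with field of definition $\Q(\sqrt5)$.
\item If a surface in $\calM$ has two parallel maximal cylinders with incommensurable moduli, then its orbit is dense in $\calM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B$ be a ball in period coordinates and $E$ an irreducible component of $\calM\cap\mathcal B$. There are only countably many subspaces $T$ as in the statement, and they cover a dense open subset of $E$. By Baire's theorem one of them contains $E$. Comparing dimensions gives $E=T\cap\mathcal B$. Since $T$ is defined over $\R$, the closed set $\calM$ is locally stable under $\GL$, hence stable. This proves (1).

An orbit closure contained in $\calM$ has no rel either. By Theorem \ref{thEMM} its dimension is $2$ or $4$. In the first case the orbit is closed, which Theorem \ref{thV} forbids. In the second case the orbit closure is $\calM$.
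\end{proof}

In Section \ref{construction} we apply Proposition \ref{crit} to the family (\ref{family}) and to the triangle. Section \ref{refinements} deals with uniqueness.

\section{Construction and study of the orbit closure}\label{construction}

\subsection{A family of sextics}
We shall need a standard fact about families of plane curves.

\begin{lemm}\label{equi}
Let $F_h(x,y)$ be polynomials of degree $6$ which depend holomorphically on $h$, with $F_0$ irreducible and $\partial_yF_0\neq0$. For small $h$, the polynomial $F_h$ is irreducible, and the genus of the smooth model $Y_h$ is at least that of $Y_0$.

If these genera are equal, then the $Y_h$ form a smooth family. If moreover $\Gamma_h$ is a holomorphic family of polynomials such that $q_h=\Gamma_h\,(dx/\partial_yF_h)^2$ is holomorphic on $Y_h$ for $h\neq0$, then $(Y_h,q_h)$ tends to $(Y_0,q_0)$.
\end{lemm}

\begin{proof}
Irreducibility is an open condition. Normalize the total space of the projective family. For small $h\neq0$ the fibre is $Y_h$. The central fibre is generically reduced. It has no embedded point, being a Cartier divisor on a normal surface. So it is an integral curve birational to $Y_0$, and by flatness its arithmetic genus is the genus of $Y_h$. This gives the inequality, and shows that the central fibre is smooth in case of equality. In that case $(q_h)$ is a meromorphic section of the square of the relative canonical bundle with no polar divisor. Hence it is holomorphic.
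\end{proof}

Return to (\ref{family}). Put
$$k(\tau)=p(1-r\tau)(1+r\tau)^2-\tau^3,\qquad \mu=y^2+\tau y-\tau^2 .$$
For $x=\tau^2$ one has the identities
\begin{align}
P-\tau^3&=(1-r\tau)\,k, & H-2\tau^5&=\bigl(r(1-r\tau)^2+\tau^2/p\bigr)\,k^2,\label{idk}\\
N&=(y-\tau)\mu+(P-\tau^3), & \Gamma&=(y-2\tau)\mu^2-(H-2\tau^5).\label{idN}
\end{align}
The coefficient of $\tau^3$ in $k$ is $-(1+pr^3)$, and that of $x^4$ in $H$ is $(1+pr^3)^3/p$.

Let $U\subset\C^4$ be the set of parameters such that
\begin{itemize}
\item $ap(1+pr^3)\neq0$ and $k$ has simple roots;
\item $F$ is irreducible and its smooth model $Y$ has genus at least $4$.
\end{itemize}
This set is constructible, and it is open by Lemma \ref{equi}. So it is Zariski open. We shall see in Section \ref{limit} that it is not empty.

\begin{lemm}\label{stratum}
For parameters in $U$, the curve $Y$ has genus $4$ and has two points $O_1,O_2$ at infinity. The quadratic differential $q=\omega^2=\frac45\,\Gamma\,(dx/\partial_yF)^2$ has divisor $11O_1+O_2$. The surface $(X,\omega)$ is the orientation double cover of $(Y,q)$ and lies in $\calH(12,2)$.
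\end{lemm}

\begin{proof}
The three roots $\tau$ of $k$ are nonzero. They satisfy $\tau^3=P(\tau^2)$, so their squares are distinct. The equations $k=\mu=0$, $x=\tau^2$ therefore define six distinct points, which lie in pairs on three vertical lines. Near each of them $(\tau,y)$ are local coordinates. By (\ref{idk}) and (\ref{idN}), $N$ vanishes there and $\Gamma$ vanishes to order at least two. So these points are singular on the sextic $\{F=0\}$.

A sextic has arithmetic genus $10$. Hence $Y$ has genus exactly $4$, the six points have delta invariant $1$, and there is no other singular point. At each of them the conductor is the maximal ideal. It follows that $q$ is holomorphic on the affine part of $Y$.

The part of degree $6$ of $F$ is $y^5(y-4ax)$. The line at infinity thus cuts out $5O_1+O_2$, where $O_1=[1:0:0]$ and $O_2=[1:4a:0]$. The orders at these smooth points are as follows.
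$$\begin{array}{c|ccccc}
 & x & y & y+A & N & dx/\partial_yF\\ \hline
O_1 & -5&-4&-5&-12&15\\
O_2 & -1&-1&-1&-3&3
\end{array}$$
So $q=N^2(y+A)^{-1}(dx/\partial_yF)^2$ has order $11$ at $O_1$ and $1$ at $O_2$. Its degree is $12$, so it has no other zero. The last assertion follows.
\end{proof}

\subsection{The triangle as a limit}\label{limit}
Take
$$(a,b,p,r)=(h^{-3},0,h^{-1},0),\qquad x=ht .$$
Then $A=t/h^2$, $P=1/h$, $H=t+h^5t^4$ and $k=h^{-1}-\tau^3$. In the coordinates $(t,y)$, the polynomials $\Gamma$ and $h^2F$ become
\begin{align*}
\Gamma_h&=y^5-5hty^3+5h^2t^2y-t-h^5t^4,\\
F_h&=5\,(1+hy^3-2h^2ty)^2-4\,(t+h^2y)\,\Gamma_h .
\end{align*}
The differential $q$ is a constant multiple of $q_h=\Gamma_h\,(dt/\partial_yF_h)^2$. These expressions make sense at $h=0$, where
$$F_0=4t^2-4y^5t+5 .$$
This polynomial still has degree $6$. Its discriminant in $t$ is $16(y^{10}-5)$. So it is irreducible, and its smooth model $Y_0$ is hyperelliptic of genus $4$.

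\begin{lemm}\label{triangle}
The orientation double cover of $(Y_0,q_0)$ is $(X_0,\omega_0)$, up to a constant factor.
\end{lemm}

\begin{proof}
On $Y_0$ we have $\Gamma_0=5/(4t)$ and $\partial_yF_0=-20ty^4$. So $q_0$ is proportional to $dt^2/(t^3y^8)$. Since $y^5=(4t^2+5)/(4t)$, it has order $1$ at $t=0$ and order $11$ at $t=\infty$. In particular its orientation cover is connected.

Put $u=-4t^2/5$. Then $y^{10}=-\frac54(1-u)^2/u$ and $dt/t=du/(2u)$. Hence $q_0^{10}$ is proportional to
$$\Bigl(\frac{du}{u}\Bigr)^{20}\frac{1}{u^5}\,\frac{u^8}{(1-u)^{16}}=\frac{du^{20}}{u^{17}(1-u)^{16}} .$$
The orientation cover has degree $2\cdot5\cdot2=20$ over the $u$-line, and the form (\ref{SC}) is single valued on it. So it is $X_0$.
\end{proof}

By Lemma \ref{equi}, our parameters lie in $U$ for small $h\neq0$. Thus $U$ is not empty. Over a dense Zariski open subset $U'\subset U$ the curves $Y$ form a smooth family, and we obtain a morphism $U'\to\calH(12,2)$. From now on, $\calM$ denotes the closure of its image. It is an irreducible algebraic variety.

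The formulas (\ref{family}) are homogeneous for the scaling
\begin{equation}\label{scaling}
(x,y,a,b,p,r)\longmapsto(\lambda^2x,\ \lambda y,\ \lambda^{-1}a,\ \lambda b,\ \lambda^3p,\ \lambda^{-1}r),
\end{equation}
which multiplies $q$ by $\lambda^{-1}$. So $\calM$ is stable under multiplication of $\omega$ by constants.

\begin{prop}\label{inM}
The variety $\calM$ contains all the surfaces given by $U$, and it contains $(X_0,\omega_0)$.
\end{prop}

\begin{proof}
A point of $U$ can be joined to $U'$ by a holomorphic arc, and Lemma \ref{equi} applies along this arc. It applies also to the family $(F_h,\Gamma_h)$, since $Y_h$ and $Y_0$ have genus $4$. In both cases the limiting differential has zeros of orders $11$ and $1$. So the orientation covers converge in $\calH(12,2)$.
\end{proof}

\subsection{Dimension}

\begin{lemm}\label{dim}
The variety $\calM$ has dimension $4$.
\end{lemm}

\begin{proof}
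We show that $U'\to\calH(12,2)$ has finite fibres. As $X$ has finitely many involutions, it suffices to recover the parameters from $(Y,q)$, up to finitely many choices.

The divisor $5O_1+O_2$ is not canonical, for otherwise $10O_1+2O_2\sim11O_1+O_2$ and $O_1\sim O_2$. By Riemann--Roch, $H^0(5O_1+O_2)=\langle1,x,y\rangle$, and then $H^0(4O_1+O_2)=\langle1,y\rangle$. So the affine plane containing the sextic is determined, and $y$ is determined up to $y\mapsto\lambda y+c$. The function $x$ takes the same value at two of the six singular points. After finitely many choices, it is determined up to $x\mapsto\lambda'x+c'$.

The differential $q$ determines the quintic $\Gamma$ up to a constant factor. Its terms in $y^4$ and $y^3$ force $c=c'=0$ and $\lambda'=\lambda^2$. So the coordinates are determined up to (\ref{scaling}), and $q$ fixes $\lambda$. Finally, the coefficients of $y^5$ and $y^3$ in $F$ give $A$ and $P=p-2pr^2x+(r+pr^4)x^2$. These give $a,b,p,r$.
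\end{proof}

\subsection{Two cylinders}

\begin{lemm}\label{cyl}
The surface $(X_0,\omega_0)$ has two parallel maximal cylinders whose moduli have ratio $(5+\sqrt5)/2$.
\end{lemm}

\begin{proof}
The angles of the triangle are $27\dg$, $36\dg$ and $117\dg$. Give length $1$ to the side opposite to the angle $36\dg$. The longest side then has length $L=\cos27\dg/\sin36\dg$. Cut each of the forty triangles of $X_0$ along the altitude from its obtuse vertex.

The pieces containing the angle $27\dg$ form a regular $20$-gon $S$, whose centre is a cone point of angle $1080\dg$. After a rotation, its vertices $z_j$ have radius $1$ and polar angle $54j\dg$. The side $e_j=[z_j,z_{j+1}]$ has outer normal $\theta_j=(54j+27)\dg$. The other pieces form four regular pentagons, glued to the sides of $S$. Two sides $e_i$, $e_j$ belong to the same pentagon exactly when $\theta_i\equiv\theta_j$ modulo $72\dg$, that is, when $i\equiv j$ modulo $4$. All the $z_j$ represent the zero of order $12$.

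Divide $S$ into the six convex sectors $S_i$, $0\le i\le5$, of polar angle between $180i\dg$ and $180(i+1)\dg$. Call \emph{level} the vertical coordinate measured from the centre. Write $s_i=\sin(18i\dg)$, so that $s_3-s_1=1/2$.

Follow a horizontal trajectory to the right. If it leaves $S$ through $e_i$, crosses a pentagon and comes back through $e_j$, its level increases by $L(\sin\theta_j-\sin\theta_i)$. The length of a closed trajectory is the sum of $L(\cos\theta_i-\cos\theta_j)$ over these passages. Put
$$d=L(\sin27\dg-\sin9\dg)=s_4-\tfrac12,\qquad d'=L(\sin45\dg+\sin9\dg)=s_3+\tfrac12 .$$
The table describes two closed itineraries. Each row is a crossing of $S$, and consecutive rows are joined, cyclically, through a pentagon. The last column gives the levels at which the crossing exists. It is read from the levels $\sin(54j\dg)$ of the vertices.
$$\begin{array}{c|c|c|c|c}
 &\text{crossing}&\text{sector}&\text{level}&\text{range}\\ \hline
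\mathrm{I}& e_3\to e_0&S_0&\eta&(0,s_1)\\
 & e_{16}\to e_{19}&S_5&\eta-d&(-s_1,0)\\ \hline
\mathrm{II}& e_{16}\to e_{13}&S_4&\eta&(0,s_2)\\
 & e_{17}\to e_{19}&S_5&\eta-d'&(-s_3,-s_1)\\
 & e_{3}\to e_{6}&S_1&\eta-d'+d&(-s_2,0)\\
 & e_{10}\to e_{12}&S_3&\eta-d'&(-s_3,-s_1)
\end{array}$$
The pentagons are convex, so there is no other condition. Itinerary I occurs exactly for $d-s_1<\eta<s_1$, and itinerary II exactly for $\frac12<\eta<s_2$. At each of the four endpoints the trajectory meets a vertex. We thus have two maximal cylinders. Their heights and circumferences are
\begin{align*}
h_{\mathrm I}&=s_1+s_3-s_4, & c_{\mathrm I}&=2L(\cos9\dg+\cos27\dg),\\
h_{\mathrm{II}}&=s_2-\tfrac12, & c_{\mathrm{II}}&=2L(2\cos9\dg+\cos27\dg+\cos45\dg).
\end{align*}
Since $s_4=\cos18\dg$, the product formulas give $h_{\mathrm I}=2s_4h_{\mathrm{II}}$ and $c_{\mathrm{II}}=2s_4c_{\mathrm I}$. The ratio of the moduli is $4s_4^2=(5+\sqrt5)/2$.
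\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Proposition \ref{crit}. By Lemma \ref{dim}, $\calM$ has dimension $4$. For parameters in $U$, the curves $X$ and $Y$ have genera $8$ and $4$, so $H^1(X,\Q)^-$ has dimension $8$. The involution fixes both zeros of $\omega$. Hence $H^1(X,\Sigma;\Q)^-\to H^1(X,\Q)^-$ is an isomorphism.

By Lemma \ref{RM}, $[\omega]$ lies in $T=\ker(\T-\sqrt5)$. This subspace is defined over $\Q(\sqrt5)$, and its Galois conjugate is a complement. So it has dimension $4$ and is not defined over $\Q$. Finally, $(X_0,\omega_0)$ lies in $\calM$ by Proposition \ref{inM}, and Lemma \ref{cyl} provides the two cylinders.
\end{proof}

\section{Refinements}\label{refinements}

We now compare $\calM$ with Lam's variety. To do so, we start from an arbitrary cover with the right monodromy and show that it leads back to (\ref{family}).

\begin{defi}
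A surface $(X,\omega)\in\calH(12,2)$ is \emph{icosahedral} if there is a $W$-cover $t:Z\to\Pu$ with $X=Z/D$ such that
\begin{enumerate}
\item there are seven finite branch points, each with a reflection as local monodromy, and the local monodromy at $\infty$ has order $10$;
\item $\omega=\ell_\infty(\Omega)$ for an equivariant holomorphic $1$-form $\Omega$ on $Z$ with values in $V$;
\item the points of $X$ over $\infty$, of indices $10$ and $2$, are the zeros of $\omega$ of orders $12$ and $2$ respectively.
\end{enumerate}
\end{defi}

By \cite[Theorem 1.2.3, \S\S1.8--1.9]{La}, the general point of $\widetilde{\mathcal N}_{H3}$ is icosahedral. Indeed, (1) is the monodromy listed there. Condition (2) says that $\omega$ is an eigenform for the real multiplication coming from $V$; the two eigenvalues are exchanged by an automorphism of $W$ that preserves $D$. As for (3), the points over $\infty$ are fixed by $-\mathrm{Id}$, so they are the zeros of $\omega$. Their orders are at least their indices, because $X\to\Pu$ is given by a pencil of holomorphic forms containing $\omega$.

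\subsection{Recovering the sextic}

\begin{lemm}\label{recover}
Up to a constant factor, every icosahedral surface is given by (\ref{omega}), for polynomials $A,B,C,\sigma$ with
$$\deg A=1,\qquad\deg B\le2,\qquad\deg C=4,\qquad\deg\sigma\le1 .$$
Moreover $\Delta(A,B,C)$ has degree $13$ in $t$, and $A,B,C$ have no common zero.
\end{lemm}

\begin{proof}
Work at a point of $Z$ over $\infty$ whose stabilizer preserves the $v_0$-axis. The components $\Omega_0,\Omega_1,\Omega_2$ are eigenvectors of this stabilizer with distinct characters, and the last two characters are inverse to each other. Here $\ell_\infty(\Omega)$ represents $\omega$ near its double zero, and $\ell_0(\Omega)$ represents it near its other zero. Write $\asymp$ for the exact order of growth. After exchanging $v_1$ and $v_2$ if necessary, condition (3) reads
$$\Omega_0\asymp t^{-3/2}\,\frac{dt}{t},\qquad \Omega_1\asymp t^{-13/10}\,\frac{dt}{t},\qquad \Omega_2=O(t^{-17/10})\,\frac{dt}{t}.$$

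Let $\mathcal V$ be the sheaf on $\Pu$ of equivariant maps $v:Z\to V$ which are holomorphic over $\C$ and satisfy $v_0=O(t^{1/2})$, $v_1=O(t^{7/10})$, $v_2=O(t^{3/10})$. It is a vector bundle of rank $3$. The determinant of a local basis vanishes to order $\frac12$ at each of the seven branch points, and grows like $t^{3/2}$ at infinity. So $\deg\mathcal V=-2$.

The rule $v\mapsto dA_v(\Omega)=2v_0\Omega_0+v_1\Omega_2+v_2\Omega_1$ is a nonzero morphism from $\mathcal V$ to the canonical bundle of $\Pu$. Its kernel has rank $2$ and degree at least $0$, so it has two independent sections. Some nonzero combination $v$ of them satisfies $v_1=O(t^{-3/10})$.

The relation $dA_v(\Omega)=0$ shows that the coefficient of $t^{1/2}$ in $v_0$ vanishes if and only if that of $t^{3/10}$ in $v_2$ does. If both did, $v$ would be holomorphic on $Z$ and zero over $\infty$, hence zero. So $v_0\asymp t^{1/2}$ and $v_2\asymp t^{3/10}$.

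Let $A,B,C$ be the invariants of $v$. They are polynomials in $t$, and $A\asymp t$. The roots $y_j=\ell_j(v)^2-A$ of $J$ satisfy
$$y_\infty\asymp t,\qquad y_j\asymp t^{4/5},\qquad y_i-y_j\asymp t^{4/5}\qquad(0\le i\ne j\le4).$$
By (\ref{Jacobi}) we get $\deg B\le2$ and $\deg(5B^2-AC)=5$, so $\deg C=4$. Along $v$, the equations of the five mirrors through the $v_0$-axis grow like $t^{3/10}$, and the ten others like $t^{1/2}$. So $\deg\Delta=13$. In particular $v$ is not contained in a mirror, and $Z$ is the cover defined by $(A,B,C)$.

We may now write $\Omega=(\beta\,\partial_B+\gamma\,\partial_C)\,dt$, where $\beta\,dt=dB_v(\Omega)$ and $\gamma\,dt=dC_v(\Omega)$. These two forms are invariant and holomorphic over $\C$, so $\beta$ and $\gamma$ are polynomials. For all six roots, $dy_j(\Omega)=2\ell_j(v)\ell_j(\Omega)=O(t^{-9/5})\,dt$. Up to constants, $B$ and $C$ are the third and fifth elementary symmetric functions of the $y_j$. Hence $\beta=O(1)$ and $\gamma=O(t^{8/5})$.

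If $\beta$ were zero, we would have $\ell_0(\Omega)=\gamma\,\ell_0(v)\,dt/(2J'(y_0))=O(t^{-27/10})\,dt$. This contradicts $\ell_0(\Omega)\asymp t^{-23/10}\,dt$. So $\beta$ is a nonzero constant, and we take $\sigma=\gamma/(20\beta)$.

Finally, at a zero of $v$ the form $dB_v(\Omega)=\beta\,dt$ would vanish to order at least $5$ on $Z$. But $dt$ has only simple zeros.
\end{proof}

\subsection{Local conditions}
Keep this notation, with $\Omega=\xi\,dt$, and define $P$ and $H$ by (\ref{dict}). They have degrees at most $2$ and $4$. If $\tau^2=\sigma$, then
\begin{equation}\label{Qtau}
Q(\tau)=-4(H-2\tau^5),\qquad Q'(\tau)=-40\tau\,(P-\tau^3).
\end{equation}
Orders of vanishing are taken in $t$, unless we say that they are taken on $Z$. For $t_0\in\C$, let $n(t_0)=\lfloor\frac12\ord_{t_0}\Delta\rfloor$. The order of $\Delta$ is odd exactly at the seven branch points. Hence
\begin{equation}\label{three}
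\sum_{t_0}n(t_0)=\frac{13-7}{2}=3 .
\end{equation}

\begin{lemm}\label{local}
If $n=n(t_0)>0$, then one of the following holds at $t_0$.
\begin{itemize}
\item[(a)] $\sigma(t_0)\ne0$, and $\sigma$ has a local square root $\tau$ with $\ord(P-\tau^3)\ge n$ and $\ord(H-2\tau^5)\ge2n$.
\item[(b)] $n=2$, $\ord\sigma=1$, $\ord P\ge2$ and $\ord H\ge3$.
\end{itemize}
\end{lemm}

\begin{proof}
Choose a point of $Z$ over $t_0$. The value of $v$ there is nonzero and lies on a mirror.

\emph{First suppose that it is not on an axis of order $3$ or $5$.} Then it lies on one mirror, or on two orthogonal ones. For such a mirror $\{\alpha=0\}$, the parameter $s$ of Section \ref{ico} is a simple nonzero root of $Q'$. It extends to a holomorphic function of $(A,B)$ with $Q'(s)=0$. Both $Q(s)$ and $\alpha^2$ are reduced equations of the same smooth branch of $\{\Delta=0\}$, so they differ by a unit.

Let $o=\ord Q(s)$. We have $\xi(Q(s))=20(\sigma-s^2)$ and $\xi(\alpha^2)\,dt=2\alpha(v)\alpha(\Omega)$. Since $\Omega$ is holomorphic on $Z$, the quotient $\alpha(\Omega)/dt$ has order at least $-\frac12$. It follows that
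$$\ord(\sigma-s^2)\ge\lfloor o/2\rfloor .$$

When there are two mirrors, the two numbers $o$ are not both odd, because the local monodromy is not a rotation. Also the two values of $s^2$ are distinct, because $Q(s)-Q(-s)=16s^5$. So in all cases exactly one mirror has $o\ge2$, and for this mirror $\lfloor o/2\rfloor=n$. Thus $\sigma$ has a square root $\tau$ with $\ord(\tau-s)\ge n$. By Taylor's formula, $\ord Q'(\tau)\ge n$ and $\ord Q(\tau)\ge2n$. By (\ref{Qtau}), this is (a).

\emph{Now suppose that it is on an axis of order $m=3$ or $5$.} There $A\neq0$. Choose linear forms $u_1,u_2$ vanishing on the axis such that $f=u_1u_2$ and $g=u_1^m+u_2^m$ are invariant under its stabilizer. Then $(A,f,g)$ are local coordinates on $V/W$, and $\Delta$ is a unit times $g^2-4f^m$.

On $Z$, the form $dg(\Omega)=\xi(g)\,dt$ vanishes to order at least $m-1\ge2$. So $\xi(g)$ vanishes at $t_0$. As $\xi(A)=0$ and $\xi\ne0$, the function $\xi(f)$ does not vanish there. The identity $u_1(v)u_2(\Omega)+u_2(v)u_1(\Omega)=\xi(f)\,dt$ then shows that $t_0$ is a branch point, and that one of the $u_i(v)$ has a simple zero on $Z$. So does the other, since the local monodromy exchanges them up to roots of unity. Hence
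$$\ord f=1,\qquad \ord g\ge\frac{m+1}2,\qquad\ord\Delta=m .$$

Let $m=3$. Then $n=1$ and $s\neq0$. At $t_0$, both $\xi$ and the velocity of the curve $t\mapsto(A,B,C)$ lie in the plane $dg=0$. This plane is the limit of the tangent planes (\ref{tangent}). The condition on $\xi$ gives $\sigma(t_0)=s^2$, and we choose $\tau$ with $\tau(t_0)=s$. Then $Q(\tau)$ and $Q'(\tau)$ vanish at $t_0$. The condition on the velocity says that $\frac{d}{dt}Q(\tau)$ vanishes too. This is (a).

Let $m=5$. Then $n=2$. The invariant $E=5B^2-AC=\prod y_j$ vanishes to order $5$ along the axis. So $\ord E\ge3$, and $dE(\Omega)=10P\,dt$ vanishes to order at least $4$ on $Z$. The latter gives $\ord P\ge2$. From $E=5P^2+4AH$ we get $\ord H\ge3$. The formula $B=s^2(2A+s)$ on a mirror shows that $B$ vanishes to order exactly $2$ along the axis, so $\ord B=\ord f=1$. Since $B=P+2\sigma A$, we get $\ord\sigma=1$. This is (b).
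\end{proof}

\subsection{Uniqueness}

\begin{lemm}\label{solve}
Let $P,H\in\C[x]$ have degrees at most $2$ and $4$. Suppose that a cubic $k(\tau)$ with $k(0)\ne0$ divides $P(\tau^2)-\tau^3$, and that $k^2$ divides $H(\tau^2)-2\tau^5$. Then $P$ and $H$ are given by (\ref{family}) for some $p\neq0$ and $r$.
\end{lemm}

\begin{proof}
The quotient $(P-\tau^3)/k$ has degree at most $1$. It does not vanish at $0$, because $P-\tau^3$ has no term in $\tau$. Rescale $k$ so that this quotient is $1-r\tau$, and write $k=p(1+k_1\tau+k_2\tau^2+k_3\tau^3)$, with $k_3\neq0$. The odd terms of $P-\tau^3$ give
$$k_1=r,\qquad p(rk_2-k_3)=1 .$$
Write $H-2\tau^5=k^2(c_0+c_1\tau+c_2\tau^2)$. The terms in $\tau$, $\tau^3$ and $\tau^7$ give
$$c_1=-2rc_0,\qquad rc_2=(r^3+rk_2-k_3)c_0,\qquad k_2c_2=rk_3c_0 .$$
Eliminating $c_2$, we find $c_0(k_2+r^2)(rk_2-k_3)=0$. If $c_0=0$, then $c_1=0$ and $c_2\ne0$, so $r=k_2=0$. In every case $k_2=-r^2$.

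Hence $k=p(1-r\tau)(1+r\tau)^2-\tau^3$, and $P$ is as claimed by (\ref{idk}). The polynomials $k(\tau)$ and $k(-\tau)$ are coprime, because $\tau^3=P(\tau^2)\neq0$ at the roots of $k$. Two solutions $H$ differ by an even polynomial of degree at most $8$ in $\tau$, which is divisible by $k(\tau)^2k(-\tau)^2$. So they coincide, and (\ref{idk}) gives $H$.
\end{proof}

\begin{theo}\label{unique}
Let $\mathcal N\subset\calH(12,2)$ be an irreducible closed subvariety of dimension $4$ whose general point is icosahedral. Then $\mathcal N=\calM$. In particular, $\widetilde{\mathcal N}_{H3}$ is the orbit closure of the unfolding of the $(3,4,13)$ triangle.
\end{theo}

\begin{proof}
It suffices to show that the icosahedral surfaces outside $\calM$ lie in finitely many algebraic families of dimension at most $3$. We use Lemmas \ref{recover} and \ref{local}. We may change $t$ by an affine map. We may also rescale $y,A,\sigma,P,H$ with weights $1,1,2,3,5$. Both operations multiply $\omega$ by a constant.

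\emph{Suppose that $\sigma$ is constant.} Then case (b) does not occur, so $\sigma\ne0$, and we may assume $\sigma=1$. The polynomial $H$ has degree $4$. Its derivative vanishes to order at least $2n-1$ at each point with $n>0$. By (\ref{three}) there are three such points, each with $n=1$. So the critical values of $H$ lie in $\{\pm2\}$. This leaves finitely many $H$, up to an affine change of $t$. The polynomial $P$ is determined by its values $\pm1$ at the three points. The remaining parameters are the two coefficients of $A$ and the constant factor in $\omega$.

From now on $\sigma$ is not constant, and we take $x=\sigma$ as the coordinate $t$.

\emph{Suppose that case (b) occurs.} It occurs at $x=0$. By (\ref{three}) there is exactly one other point with $n>0$. It is of type (a) with $n=1$, and we may assume that $\tau=1$ there. Then $P=x^2$ and $H=3x^3-x^4$. Again three parameters remain.

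\emph{Suppose that only case (a) occurs.} Let $\tau_i\neq0$ be the values of $\tau$ at the points with $n_i>0$. By (\ref{three}), $k=\prod(\tau-\tau_i)^{n_i}$ is a cubic, and Lemma \ref{solve} applies to it. The constant factor in $\omega$ can be absorbed by (\ref{scaling}). So the surface is given by (\ref{family}) for some $(a,b,p,r)$. If these parameters are in $U$, the surface lies in $\calM$ by Proposition \ref{inM}. The complement of $U$ has dimension at most $3$.
\end{proof}

\section{Conclusion}

The degeneration of Section \ref{limit} shows why the icosahedral structure is hard to see on the triangle itself. For $h\neq0$ the function $t$ has degree $12$ on $X$. At $h=0$ it becomes a cyclic cover of degree $10$, although the curve remains smooth and the form remains in its stratum. The Hurwitz data degenerate, while the linear relations among the periods persist.

The same could happen for other polygons and other reflection groups. A cyclic cover should therefore be compared with the boundary of a Hurwitz space as well as with its interior. For $\calM$, the equations (\ref{family}) offer a way to look for the other polygons whose unfoldings it contains, and to ask whether it contains a Teichm\"uller curve. We do not answer these two questions here.

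\begin{thebibliography}{EMMW}

\bibitem[AEM]{AEM} A. Avila, A. Eskin, M. M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\R)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017).

\bibitem[DR]{DR} V. Delecroix, J. R\"uth, \emph{A new orbit closure in genus 8?}, arXiv preprint.

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem[EMMW]{EMMW} A. Eskin, C. McMullen, R. Mukamel, A. Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Fi]{Fi} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).

\bibitem[Kl]{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

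\bibitem[La]{La} Y. H. J. Lam, \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem[MMW]{MMW} C. McMullen, R. Mukamel, A. Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. 185 (2017).

\bibitem[MW]{MW} M. Mirzakhani, A. Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. 167 (2018).

\bibitem[SW]{SW} J. Smillie, B. Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004).

\bibitem[Ve]{Ve} W. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989).

\bibitem[Wr]{Wr} A. Wright, \emph{Translation surfaces and their orbit closures: an introduction for a broad audience}, EMS Surv. Math. Sci. 2 (2015).

\end{thebibliography}
\end{document}
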